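\documentclass[leqno,10pt]{article}
\usepackage{amssymb,amsmath}

\newenvironment{proof}{\noindent{\bf Proof. }}{\hfill$\square$\par\bigskip}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{exam}[theo]{Example}

\newcommand{\kgot}{\mathfrak{k}}
\newcommand{\cgot}{\mathfrak{c}}
\newcommand{\qgot}{\mathfrak{q}}
\newcommand{\mgot}{\mathfrak{m}}
\newcommand{\ngot}{\mathfrak{n}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Ag}{\widehat{\mathrm{A}}}
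\DeclareMathOperator{\str}{Str}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ch}{Ch}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\indx}{index}
\DeclareMathOperator{\Par}{Par}
\DeclareMathOperator{\bott}{Bott}
\DeclareMathOperator{\At}{At}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\im}{Im}

\title{Index of transversally elliptic operators\\ and Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\small \tableofcontents}

\section{Introduction}

Let $K$ be a compact Lie group, with Lie algebra $\kgot$, acting on a compact manifold $M$. Consider an invariant pseudo-differential operator $P$ whose symbol $\sigma$ is invertible at the non-zero covectors conormal to the orbits. Such an operator is called transversally elliptic, and its index is a generalized function on $K$ \cite{At74}. Berline and Vergne \cite{BV1,BV2} expressed this index by integrals of equivariant forms. Paradan and Vergne \cite{PV3} gave the result the following shape: for $X$ near $0$ in $\kgot$,
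\begin{equation}\label{eq:intro}
\indx(P)(\e^X)=(2i\pi)^{-\dim M}\int_{\T^*M}\Ag(M)^2(X)\,\ch_{\rm sup}(\sigma)(X)\,\Par(\omega)(X).
\end{equation}
The Chern character $\ch_{\rm sup}(\sigma)$ lives near the set where $\sigma$ is not invertible. The form $\Par(\omega)$, built from the Liouville form $\omega$, has generalized coefficients and lives near the conormals to the orbits. Near any $s\in K$, the index is given by a formula of the same kind on the fixed point set $M(s)$. We give here a short proof of these formulas, for all $K$, $M$ and $s$.

The proof in \cite{PV3}, like the one in \cite{BV2}, is axiomatic. One first shows, with a localization formula for forms with generalized coefficients, that the local formulas patch to a generalized function on $K$. One then checks that it behaves like the analytic index under free actions and under products. The second point rests on the multiplicativity theorem of \cite{PV2}. Once the normalizations are computed, a uniqueness theorem, based on Atiyah's reduction to a torus, identifies the two indices.

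We compute both sides instead. An embedding reduces the problem to a Euclidean $K$-space $V$. The cotangent bundle of $V$ is the complex vector space $W=V_\Cbb$, so it carries an extra symmetry, the multiplication by complex numbers $q$ of modulus one. Call a symbol $\sigma:W\to\hom(E^+,E^-)$ {\bf graded} if it is also equivariant for this circle. We attach to it the rational function
\begin{equation}\label{eq:Theta}
\Theta(g,q)=\frac{\str(g,q\,|\,E)}{\det_W(1-qg)},\qquad g\in K,\quad 0<|q|<1.
\end{equation}
The proof consists of three observations.
\begin{itemize}
\item The multiplicities of the analytic index of a graded symbol are the limits of those of $\Theta(\cdot,q)$ when $q\to1$.
\item Near any $s$, the function $\Theta(\cdot,\e^{-\epsilon})$ is a Gaussian integral. When $\epsilon\to0$, this integral tends to the cohomological formula.
\item Every transversally elliptic class on $V$ becomes graded after multiplication by a virtual character which does not vanish at $s$.
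\end{itemize}
The last point is a statement of $\KK$-theory, and is the only place where subgroups of $K$ appear. The patching of the local formulas comes out as a consequence. We need no localization formula, no free action formula for the cohomological index, no product theorem with generalized coefficients and no uniqueness theorem.

We take as known the properties of the analytic index recalled in Section \ref{sec:properties}, which are also the starting point of \cite{PV3}. Our other tools are classical: the Thom isomorphism, the topological index and the Lefschetz formula for elliptic symbols, Quillen's transgression, and the Riemann-Roch formula for the Bott morphism. No result of \cite{BV1,BV2,PV2,PV3} is used.

Several ideas are borrowed. Lemmas \ref{lem:limit} and \ref{lem:deformation} adapt the infinitesimal index of De Concini, Procesi and Vergne \cite{DPV1}, itself inspired by Witten \cite{Witten}. Their article \cite{DPV2} is the closest to ours. For a torus acting on a vector space, it checks a Fourier transform of (\ref{eq:intro}) on Atiyah's generators. Lemma \ref{lem:generators} is a form of Atiyah's theorem on these generators \cite{At74} (see also \cite{Pa}), and we include its proof. The passage from abelian to compact groups uses Segal's Cartan subgroups \cite{Se1}, the transfer of \cite{At68}, and a device familiar from the abelianization of symplectic quotients (see \cite{HL}). Moving the equivariant parameter off the real axis to make an integral converge is also a known technique \cite{PW}. To our knowledge, the reduction to graded symbols, and the resulting proof, are new.

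\begin{exam}
Let $K=S^1$ act on itself, and let $P$ be the zero operator, with index $\sum_{k\in\Zbb}\e^{ik\theta}$. We embed the circle in $V=\Rbb^2$. The symbol of $P$ then becomes $\sigma(z)=z_1^2+z_2^2$ (see Section \ref{sec:spheres}), which is graded. The function (\ref{eq:Theta}) is the Poisson kernel
$$
\Theta(\e^{i\theta},q)=\frac{1-q^2}{(1-q\e^{i\theta})(1-q\e^{-i\theta})}=\sum_{k\in\Zbb}q^{|k|}\e^{ik\theta},
$$
and it tends to the index when $q\to1$. On the other hand,
$$
\Theta(\e^{i\theta},\e^{-\epsilon})=\frac{\epsilon^2+\theta^2}{|1-\e^{-\epsilon+i\theta}|^2}\cdot\frac{1-\e^{-2\epsilon}}{\epsilon^2+\theta^2}.
$$
The first factor tends to $\Ag(V)^2(\theta)$. The second one is our Gaussian integral, and tends to $2\pi\delta_0(\theta)$.
\end{exam}

\section{The analytic index}

\subsection{Generalized functions}\label{sec:generalized}

For $s\in K$, let $K(s)$ be the centralizer of $s$, and let $\Ucal_s$ be a small invariant ball around $0$ in its Lie algebra $\kgot(s)$. The map $[k,Y]\mapsto ks\e^Yk^{-1}$ identifies $K\times_{K(s)}\Ucal_s$ with a neighborhood of the conjugacy class of $s$. Invariant generalized functions $\Phi$ on this neighborhood correspond to $K(s)$-invariant generalized functions on $\Ucal_s$, by the rule $\Phi|_s(Y)=\Phi(s\e^Y)$. The correspondence is a homeomorphism for the weak topologies, in which all our limits are taken.

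These neighborhoods cover $K$. So an invariant generalized function on $K$ is determined by its restrictions $\Phi|_s$, and a family of such functions converges as soon as all its restrictions do.

We identify the elements of the representation ring $R(K)$ with their characters. The character of $\lambda\in\hat K$ is written $\tr(g,\lambda)$.

\subsection{Symbols}

The support of an equivariant morphism of vector bundles $\sigma:\Ecal^+\to\Ecal^-$ is the set where it is not invertible. For a locally compact $K$-space $S$, the group $\KK_K(S)$ consists of the homotopy classes of morphisms with compact support, modulo those with empty support \cite{Se2}. Given Hermitian metrics, let $v_\sigma$ be the odd endomorphism $\sigma\oplus\sigma^*$ of $\Ecal=\Ecal^+\oplus\Ecal^-$. The product $\sigma\odot\tau$ is defined on the graded tensor product by $v_{\sigma\odot\tau}=v_\sigma\otimes1+1\otimes v_\tau$. Its support is $\supp(\sigma)\cap\supp(\tau)$.

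If $Q$ is a Hermitian vector space or vector bundle, $\bott(Q)$ is the morphism $\wedge^{\rm even}Q\to\wedge^{\rm odd}Q$ given at $v\in Q$ by $v\wedge\cdot-\iota(v)$. It is supported on the zero section, and the product with it is the Thom isomorphism. The virtual representation $\wedge Q=\wedge^{\rm even}Q-\wedge^{\rm odd}Q$ has character $\det_Q(1-g)$.

Let $N$ be a $K$-manifold. For $X\in\kgot$, we write $X_N(n)=\frac{d}{dt}\e^{-tX}n|_{t=0}$. An invariant real $1$-form $\omega$ on $N$ has a moment map $f:N\to\kgot^*$, defined by $\langle f,X\rangle=-\omega(X_N)$. On $N=\T^*M$ we take $\omega=-\sum_a\xi_a\,dx_a$, and we orient cotangent bundles by $d\omega$. The set $f^{-1}(0)$ is then the union $\T^*_KM$ of the conormals to the orbits. A {\em $K$-transversally elliptic symbol} is a smooth equivariant morphism on $\T^*M$ whose support meets $\T^*_KM$ in a compact set.

If $V$ is a Euclidean $K$-space, we identify $\T^*V$ with $V_\Cbb$ by $z=x+i\xi$. Writing $z\cdot z'$ for the complex bilinear scalar product, we have
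\begin{equation}\label{eq:moment}
\langle f(z),X\rangle=\tfrac12\im(\bar z\cdot Xz).
\end{equation}
This is a Hermitian form in $z$.

\subsection{Properties of the analytic index}\label{sec:properties}

Let $M$ be a compact $K$-manifold or a Euclidean $K$-space. The index of transversally elliptic operators defines (by excision in the second case) an $R(K)$-linear map
$$
\indx_a^{K,M}:\KK_K(\T^*_KM)\longrightarrow\mathcal{C}^{-\infty}(K)^K .
$$
We use three facts from the work of Atiyah and Singer \cite{At74}; see also \cite{Pa}.

\medskip

{\bf [A1] Extra symmetries.} Let $H$ be another compact Lie group, and let $\sigma$ be $K\times H$-equivariant and $K$-transversally elliptic. Then its $K\times H$-index is of the form $\sum_{\lambda\in\hat K}m_\lambda(h)\tr(g,\lambda)$, with $m_\lambda\in R(H)$. The $m_\lambda$ are compatible with homomorphisms $H'\to H$. In particular, the $K$-index of $\sigma$ is $\sum_\lambda m_\lambda(1)\tr(g,\lambda)$.

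\medskip

{\bf [A2] Direct images.} Let $j:M\to V$ be an equivariant embedding in a Euclidean $K$-space, linear if $M$ is a vector space. We identify a tubular neighborhood of $M$ with the normal bundle $\Ncal$. Let $\rho:\Vcal\to\T^*M$ be the pull-back of $\Ncal_\Cbb$. An invariant connection identifies $\T^*\Ncal$ with $\Vcal$. The symbol $j_!\sigma=\rho^*\sigma\odot\bott(\Vcal)$ defines a class on $\T^*_K\Ncal$, which extends by zero to $\T^*_KV$, and
$$
\indx_a^{K,V}(j_!\sigma)=\indx_a^{K,M}(\sigma).
$$

{\bf [A3] The Atiyah symbol.} Let $W$ be a Hermitian space, with $S^1$ acting by scalars, and write $(w,\zeta)$ for the points of $\T^*W=W\times W$. The symbol
$$
\At(w,\zeta)=\bott(\overline W)\big(\,\overline{w-i\zeta}\,\big)
$$
is $S^1$-transversally elliptic. Its $U(W)\times S^1$-index is $\sum_{k\geq0}q^k\,\tr(g,\Sym^kW)$.

For $W=\Cbb$, this is the symbol of $\bar w+2\,\partial/\partial w$, whose kernel has the basis $\bar w^k\e^{-|w|^2/2}$. The general case follows by restriction to the diagonal torus and multiplicativity of the analytic index.

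\section{The cohomological index}

Let $N$ be a $K$-manifold and $s\in K$. We work on the fixed point set $N(s)$, with $K(s)$-equivariant forms depending smoothly on $Y\in\Ucal_s$, and with the differential $D=d-\iota(Y_N)$ \cite{BGV}. Cut-off functions are $K(s)$-invariant.

\subsection{The Chern character with support}

Let $\sigma:\Ecal^+\to\Ecal^-$ be a smooth equivariant morphism on $N$. Choose invariant metrics, and an invariant connection $\A$ on $\Ecal$ preserving the grading (a super-connection without term of degree zero would do as well). The equivariant curvature of $\A+itv_\sigma$ is $\F_t=-t^2v_\sigma^2+it[\A,v_\sigma]+\F_0$. Put
$$
\ch_s(\Ecal)=\str(s\,\e^{\F_0}),\qquad \beta_s=-i\int_0^\infty\str(v_\sigma\,s\,\e^{\F_t})\,dt .
$$
Outside $\supp(\sigma)$, the Volterra expansion shows that $\e^{\F_t}$ and its derivatives have Gaussian decay in $t$, locally uniformly, even for complex $Y$. There Quillen's transgression formula gives $D\beta_s=\ch_s(\Ecal)$ \cite{Qu,PV1}. If $\chi$ is a function equal to $1$ near $\supp(\sigma)$, the closed form
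\begin{equation}\label{eq:c}
c_s(\sigma)=\chi\ch_s(\Ecal)+d\chi\,\beta_s=\ch_s(\Ecal)+D\big((\chi-1)\beta_s\big)
\end{equation}
is supported in the support of $\chi$. It represents the class called $\ch_{\rm sup}(\sigma,s)$ in \cite{PV3}.

We recall the Riemann-Roch formula for the Bott morphism \cite{MQ,PV1}. Let $\rho:\Vcal\to B$ be an equivariant Hermitian bundle. Over $B(s)$, write $\Vcal=\Vcal_0\oplus\Vcal_1$, where $\Vcal_0$ is the part fixed by $s$, and let $R_0,R_1$ be the equivariant curvatures. Take $\chi$ with compact support in the fibers, and give the fibers their complex orientation. Then, in the equivariant cohomology of $B(s)$,
\begin{equation}\label{eq:RR}
\rho_*\,c_s(\bott(\Vcal))=(2i\pi)^{{\rm rk}\,\Vcal_0}\,\det\Big(\frac{\e^{R_0}-1}{R_0}\Big)\det(1-s\,\e^{R_1}).
\end{equation}

\subsection{The local formulas}

Let $\omega$ be an invariant real $1$-form on $N$, with moment map $f$, and let $Z=f^{-1}(0)$. We have $D\omega(Y)=d\omega+\langle f,Y\rangle$. Being equivariant, $f$ sends $N(s)$ into $\kgot(s)^*$. The Fourier transform of a test function is rapidly decreasing. So, for an equivariant form $a$, a test function $\varphi$ on $\Ucal_s$ and any $k$,
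\begin{equation}\label{eq:decay}
\int a(Y)\,\e^{iTD\omega(Y)}\varphi(Y)\,dY=O\big(T^{\dim N}(1+T|f|)^{-k}\big),\qquad T\geq1,
\end{equation}
locally uniformly on $N(s)$. Hence $\gamma_T=-i\omega\int_0^T\e^{itD\omega}dt$ has a limit $\gamma_\infty$ outside $Z$, which is a form with generalized coefficients. For $\chi'$ equal to $1$ near $Z$, Paradan's form is
$$
\Par(\omega)=\chi'+d\chi'\,\gamma_\infty .
$$

Assume that $\supp(\sigma)\cap Z$ is compact and that $N(s)$ has an invariant orientation. Choose $\chi$ and $\chi'$ whose supports meet in a compact set. For a closed equivariant form $b$ on $N(s)$, we obtain a generalized function on $\Ucal_s$:
$$
I_s(\sigma,\omega,b)=\int_{N(s)}b\;c_s(\sigma)\,\Par(\omega).
$$

\begin{defi}\label{def:local}
Let $R_0$ and $R_1$ be the equivariant curvatures of the tangent bundle of $M(s)$ and of its normal bundle in $M$. Put
$$
\Lambda^M_s=(2i\pi)^{-\dim M(s)}\det\Big(\frac{R_0}{\e^{R_0/2}-\e^{-R_0/2}}\Big)\,\det(1-s\,\e^{R_1})^{-1}.
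$$
For a $K$-transversally elliptic symbol $\sigma$ on $M$, we set
$$
I^M_s(\sigma)=\int_{\T^*M(s)}\Lambda^M_s\;c_s(\sigma)\,\Par(\omega).
$$
\end{defi}

In \cite{PV3}, the cohomological index $\indx_c^{K,M}(\sigma)$ is the invariant generalized function on $K$ whose germ at each $s$ is $I_s^M(\sigma)$. We do not assume that such a function exists.

\subsection{Deformations}

The following formula frees us from generalized coefficients.

\begin{lem}\label{lem:limit}
Let $\psi$ be a compactly supported function on $N(s)$, equal to $1$ near the intersection of $Z$ with the support of $\chi$. Then
$$
I_s(\sigma,\omega,b)=\lim_{T\to\infty}\int_{N(s)}\psi\,b\,c_s(\sigma)\,\e^{iTD\omega}.
$$
\end{lem}

\begin{proof}
Since $D\gamma_T=1-\e^{iTD\omega}$, we have $\chi'+d\chi'\gamma_T=\chi'\e^{iTD\omega}+D(\chi'\gamma_T)$. Multiply by the closed form $b\,c_s(\sigma)$, integrate, and let $T\to\infty$. This gives the formula with $\chi'$ in place of $\psi$. The form $(\chi'-\psi)\,b\,c_s(\sigma)$ has compact support and vanishes near $Z$, so by (\ref{eq:decay}) it does not contribute to the limit.
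\end{proof}

\begin{lem}\label{lem:deformation}
The function $I_s(\sigma,\omega,b)$ does not depend on the auxiliary choices. It is additive in $\sigma$, and depends on $b$ only through its cohomology class. Moreover:
\begin{enumerate}
\item It is unchanged along a smooth homotopy of $(\sigma,\omega)$ for which $\supp(\sigma)\cap Z$ is compact in $N\times[0,1]$.
\item It is unchanged if $N$ is replaced by an invariant open neighborhood of $\supp(\sigma)\cap Z$.
\item For an equivariant super-bundle $\Fcal$, we have $I_s(\sigma\otimes\Fcal,\omega,b)=I_s(\sigma,\omega,b\ch_s(\Fcal))$.
\end{enumerate}
\end{lem}

\begin{proof}
Given a homotopy, form $a=\psi\,b\,c_s(\sigma)$ on $N(s)\times[0,1]$. By Stokes' formula, the integrals of $a\,\e^{iTD\omega}$ over the two ends differ by $\pm\int Da\;\e^{iTD\omega}$. This tends to $0$ by (\ref{eq:decay}), because $Da=d\psi\;b\,c_s(\sigma)$ vanishes near $Z$. This proves 1. Two choices of the metrics, of $\A$ and of $\chi$ are joined by a segment, so the independence of the choices is a special case.

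If $b=Db'$, then $\psi\,b\,c_s(\sigma)-D(\psi\,b'c_s(\sigma))$ vanishes near $Z$, so the limit is $0$. Additivity is clear. For 2, choose $\chi$ so that $\psi$ can be taken with support in the given neighborhood. For 3, the product connection gives $c_s(\sigma\otimes\Fcal)=c_s(\sigma)\ch_s(\Fcal)$.
\end{proof}

A compactly supported morphism on $\T^*_KM$, or a homotopy of such morphisms, extends to a neighborhood of its support in $\T^*M$ and can be smoothed there. So Lemma \ref{lem:deformation} shows that $I^M_s$ is an additive map on $\KK_K(\T^*_KM)$, and that
\begin{equation}\label{eq:linear}
I_s^M(\kappa\,\sigma)(Y)=\kappa(s\e^Y)\,I_s^M(\sigma)(Y),\qquad\kappa\in R(K).
\end{equation}

\subsection{Direct images}

\begin{prop}\label{prop:direct}
In the setting of {\rm[A2]}, we have $I^V_s(j_!\sigma)=I^M_s(\sigma)$.
\end{prop}

\begin{proof}
With the trivial connection on $V$, the form $\Lambda_s^V$ is a function of $Y$ alone. We compute $I_s^V(j_!\sigma)$ on $\T^*\Ncal=\Vcal$. The support of $j_!\sigma$ lies in the zero section $\T^*M$. There the Liouville form of $\T^*\Ncal$ and the pull-back $\rho^*\omega$ of that of $\T^*M$ have the same moment map. By a linear homotopy, we may replace the first by the second.

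Add a point at infinity to each fiber of $\Vcal$, and still denote by $\rho$ the projection of the resulting sphere bundle. By clutching, $\bott(\Vcal)$ extends to a morphism $\tau:\Fcal^+\to\Fcal^-$ on the sphere bundle, invertible off the zero section. Since $\rho$ is now proper, the homotopy $\rho^*\sigma\odot t\tau$, $t\in[0,1]$, satisfies the condition of Lemma \ref{lem:deformation}. Therefore
$$
I_s^V(j_!\sigma)=I_s\big(\rho^*\sigma,\rho^*\omega,\Lambda_s^V\ch_s(\Fcal)\big)=I_s\big(\sigma,\omega,\Lambda_s^V\rho_*\ch_s(\Fcal)\big),
$$
the last equality being integration along the fibers.

By (\ref{eq:c}), the form $\ch_s(\Fcal)$ is cohomologous to $c_s(\tau)$, so $\rho_*\ch_s(\Fcal)$ is given by (\ref{eq:RR}). Here $R_0$ is the curvature of a Euclidean bundle, and so $\det\e^{R_0/2}=1$. As $\T M\oplus\Ncal=M\times V$, the form $\Lambda_s^V\rho_*\ch_s(\Fcal)$ is cohomologous to $\Lambda_s^M$.
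\end{proof}

\section{The two indices coincide}

\begin{theo}\label{theo:main}
Let $K$ be a compact Lie group, $M$ a compact $K$-manifold and $\sigma$ a $K$-transversally elliptic symbol on $M$. For every $s\in K$, we have
\begin{equation}\label{eq:main}
\indx_a^{K,M}(\sigma)|_s=I_s^M(\sigma)
\end{equation}
on a neighborhood of $0$ in $\kgot(s)$. In particular, the cohomological index $\indx_c^{K,M}(\sigma)$ exists, is unique, and is equal to the analytic index.
\end{theo}

Let $V$ be a Euclidean $K$-space, $W=V_\Cbb=\T^*V$, and $Z=\T^*_KV$. By (\ref{eq:moment}), $Z$ is a cone, stable under the circle $S^1$ of scalars of $W$. We say that a class in $\KK_K(Z)$ is {\em graded} if it comes from $\KK_{K\times S^1}(Z)$. The theorem follows from two propositions.

\begin{prop}\label{prop:graded}
Formula (\ref{eq:main}) holds on $V$ for graded classes.
\end{prop}

\begin{prop}\label{prop:lift}
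For each $s\in K$ there is $\kappa\in R(K)$ such that $\kappa(s)\neq0$ and every class in $\kappa\cdot\KK_K(Z)$ is graded.
\end{prop}

Indeed, $M$ has an equivariant embedding $j$ in some $V$ \cite{Mo}. Formula (\ref{eq:main}) holds for $\kappa\cdot j_!\sigma$. Both of its sides are $R(K)$-linear, and $\kappa(s\e^Y)$ is invertible near $Y=0$, so it holds for $j_!\sigma$. By [A2] and Proposition \ref{prop:direct}, it holds for $\sigma$. Uniqueness was noted in Section \ref{sec:generalized}.

\medskip

In the proofs of both propositions we use convenient representatives. Let $G$ be $K$ or $K\times S^1$. Equivariant bundles on the cone $Z$ are trivial, so a class in $\KK_G(Z)$ is given by an equivariant map $Z\to\hom(E^+,E^-)$, where $E^\pm$ are representations of $G$. Extend this map equivariantly to a large ball of $W$, smooth it, and compose it with a smooth radial map from $W$ into the ball. We obtain a smooth representative
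$$
\sigma:W\longrightarrow\hom(E^+,E^-)
$$
which is constant along the rays outside a ball.

\subsection{Graded symbols}

We prove Proposition \ref{prop:graded}. Let $\sigma$ be a $K\times S^1$-equivariant representative as above, and let $\Theta(g,q)$ be given by (\ref{eq:Theta}). For $0<|q|<1$, it is a smooth function on $K$, with the uniformly convergent expansion
\begin{equation}\label{eq:series}
\Theta(g,q)=\str(g,q\,|\,E)\sum_{k\geq0}q^k\,\tr(g,\Sym^kW).
\end{equation}

\begin{lem}\label{lem:analytic}
The coefficient of $\tr(g,\lambda)$ in (\ref{eq:series}) is a Laurent polynomial $m_\lambda(q)$, and $\indx_a^{K,V}(\sigma)=\sum_\lambda m_\lambda(1)\tr(g,\lambda)$.
\end{lem}

\begin{proof}
Write the points of $\T^*(V\times V)=W\times W$ as $(z,u)=(x+i\xi,\,y+i\eta)$. By [A2], $\sigma$ has the same index as $\sigma(z)\odot\bott(W)(u)$. The connected group $\Rbb_{>0}\cdot U(2)$ acts on the pair $(z,u)$. It commutes with $K$, and by (\ref{eq:moment}) it preserves $\T^*_K(V\times V)=\{f(z)+f(u)=0\}$. So we may replace $(z,u)$ by $(z+iu,z-iu)$ without changing the class.

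Now view the manifold $V\times V$ as $W$, with position $w=x+iy$ and covector $\zeta=\xi+i\eta$. Then $z+iu=w+i\zeta$ and $z-iu=\overline{w-i\zeta}$. Conjugation identifies the $K$-modules $W$ and $\overline W$, so our symbol has become
$$
\tau(w,\zeta)=\sigma(w+i\zeta)\odot\At(w,\zeta).
$$
It is $K$-transversally elliptic. It is also equivariant for the circle, which now acts on the {\em base} $W$ by scalars.

The factor $\At$ is already $S^1$-transversally elliptic. Thus $t\sigma\odot\At$, $t\in[0,1]$, is a homotopy of $K\times S^1$-transversally elliptic symbols from $E\otimes\At$ to $\tau$. By [A3], the $K\times S^1$-index of $\tau$ is the series (\ref{eq:series}). We conclude by applying [A1] to $\tau$.
\end{proof}

\begin{lem}\label{lem:gauss}
For every $s\in K$, the function $Y\mapsto\Theta(s\e^Y,\e^{-\epsilon})$ tends to $I_s^V(\sigma)$ on $\Ucal_s$ when $\epsilon\to0^+$.
\end{lem}

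\begin{proof}
Let $n=\dim_\Cbb W(s)$. We use the trivial connection on $E$. We choose $\chi$ invariant under $K(s)\times S^1$ and such that, outside a ball, it is constant along the rays and vanishes near $Z$. Since $f$ is quadratic, there is $\delta>0$ with
\begin{equation}\label{eq:proper}
|f(z)|\geq\delta|z|^2\quad\hbox{for large $z$ in the support of $\chi$.}
\end{equation}

Consider the forms in (\ref{eq:c}) for the group $K\times S^1$ and its element $(s,1)$. They are entire functions of the Lie algebra variable. Outside a ball they are pulled back from a sphere, so they are bounded on $W(s)$ together with their derivatives. We evaluate them at the complex element $Y_\epsilon=(Y,i\epsilon)$, which acts on $W$ by $Y-\epsilon$. Then (\ref{eq:c}) says that $c_s(\sigma)(Y_\epsilon)$ differs from the constant $\str(s\e^Y,\e^{-\epsilon}\,|\,E)$ by $D$ of a bounded form.

The $1$-form $\omega'=\frac12\im(\bar z\cdot dz)$ is $U(W)$-invariant. By (\ref{eq:moment}),
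$$
D\omega'(Y_\epsilon)=D\omega(Y)+\tfrac i2\,\epsilon|z|^2 .
$$
So for $\epsilon,T>0$, the closed form $\e^{iTD\omega'(Y_\epsilon)}$ has Gaussian decay. On a complex line where $Y$ acts by $i\theta$, its integral is
$$
\int_\Cbb iT\,\e^{-T(\epsilon-i\theta)|z|^2/2}\,dx\wedge d\xi=\frac{2i\pi}{\epsilon-i\theta}.
$$
Diagonalizing $Y$ and using Stokes' formula, we get
$$
\int_{W(s)}c_s(\sigma)(Y_\epsilon)\,\e^{iTD\omega'(Y_\epsilon)}=\frac{(2i\pi)^n\,\str(s\e^Y,\e^{-\epsilon}\,|\,E)}{\det_{W(s)}(\epsilon-Y)} .
$$
In other words,
\begin{equation}\label{eq:gauss}
\Theta(s\e^Y,\e^{-\epsilon})=\Lambda^\epsilon(Y)\int_{W(s)}c_s(\sigma)(Y_\epsilon)\,\e^{iTD\omega(Y)}\,\e^{-T\epsilon|z|^2/2},
\end{equation}
where
$$
\Lambda^\epsilon(Y)=(2i\pi)^{-n}\,\frac{\det_{W(s)}(\epsilon-Y)}{\det_W(1-\e^{-\epsilon}s\e^Y)} .
$$
This function is smooth on $\Ucal_s\times[0,1]$. We have $\Lambda^0=\Lambda_s^V$, because $Y$ has trace zero on $W(s)$.

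Integrate (\ref{eq:gauss}) against a test function of $Y$. The estimate (\ref{eq:decay}) now holds uniformly in $z\in W(s)$ and $\epsilon\in[0,1]$. By (\ref{eq:proper}), the integrand is $O\big(T^{2\dim V}(1+T|z|^2)^{-k}\big)$ outside a fixed ball, for every $k$. Dominated convergence gives, for each $T\geq1$,
$$
\lim_{\epsilon\to0^+}\Theta(s\e^Y,\e^{-\epsilon})=\int_{W(s)}\Lambda_s^V(Y)\,c_s(\sigma)(Y)\,\e^{iTD\omega(Y)} .
$$
Finally let $T\to\infty$. By the same estimate, the outside of the ball contributes $0$ in the limit. So the right hand side tends to $I_s^V(\sigma)$, by Lemma \ref{lem:limit}.
\end{proof}

Since Lemma \ref{lem:gauss} holds for every $s$, the functions $\Theta(\cdot,\e^{-\epsilon})$ converge to an invariant generalized function $\Phi$ on $K$, with $\Phi|_s=I_s^V(\sigma)$. The Fourier coefficients of $\Phi$ are $\lim m_\lambda(\e^{-\epsilon})=m_\lambda(1)$. By Lemma \ref{lem:analytic}, $\Phi$ is the analytic index of $\sigma$. This proves Proposition \ref{prop:graded}.

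\subsection{Abelian groups}

We turn to Proposition \ref{prop:lift}. Let $A$ be a compact abelian Lie group acting orthogonally on $V$. For an $A$-invariant complex subspace $U$ of $W$, let $B_U$ be the pull-back of $\bott(W/U)$ to $W$. This morphism is $A\times S^1$-equivariant, and its support is $U$.

\begin{lem}\label{lem:generators}
Let $C$ be a closed subgroup of $A$, and $Z_C=\T^*_CV$. The $R(A)$-module $\KK_C(Z_C)$ is generated by the $B_U$ such that $U\cap Z_C=\{0\}$. In particular, every class in $\KK_C(Z_C)$ is graded.
\end{lem}

\begin{proof}
We argue by induction on $\dim V$, for all $C$ at once. Note that $R(A)\to R(C)$ is onto. If the identity component $C_0$ acts trivially, then $Z_C=W$, and $B_{\{0\}}$ is a generator by the Thom isomorphism.

Otherwise $V=V'\oplus L$, where $L\simeq\Cbb$ is a plane on which $A$ acts by a character that is non-trivial on $C_0$. Let $i\alpha$ be its differential on the Lie algebra of $C$, and let $H$ be its kernel in $C$. Primes refer to $V'$. With coordinates $(w,\zeta)$ on $\T^*L=L\times L$,
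$$
Z_C=\{(z',w,\zeta)\ :\ f'(z')=\im(\zeta\bar w)\,\alpha\}.
$$
The subspaces $\ell_\pm=\{\zeta=\pm iw\}$ are invariant complex lines of $\T^*L=L_\Cbb$. The morphism $\zeta-iw:\Cbb\to L$ is $B_{\ell_+}$, and $\zeta+iw$ is the adjoint of $B_{\ell_-}$ twisted by $L$. So $B_{U'}\odot(\zeta\mp iw)$ is equal to $B_{U'\oplus\ell_\pm}$ up to a unit of $R(A)$.

Let $\mathcal{B}$ be the submodule generated by the $B_U$ of the statement. In the exact sequence
$$
\KK_C(Z_C\cap\{w\neq0\})\longrightarrow\KK_C(Z_C)\longrightarrow\KK_C(Z_C\cap\{w=0\}),
$$
we show that $\mathcal{B}$ maps onto the third group and contains the image of the first.

\medskip

{\em The closed part} is $Z'_C\times L$. By induction and the Thom isomorphism, its group is generated by the $B_{U'}\odot\zeta$ with $U'\cap Z'_C=\{0\}$. In an orthonormal basis of weight vectors of $U'$, we have $f'(z')=\sum_k|z_k|^2\mu_k$ for some $\mu_k$. So the cone $f'(U')$ cannot contain both $\alpha$ and $-\alpha$: adding the squares $|z_k|^2$ of two such points would produce a non-zero point of $U'\cap Z'_C$. For one of the two signs, $U'\oplus\ell_\pm$ therefore meets $Z_C$ only at $0$. Then $B_{U'}\odot(\zeta\mp iw)$ lies in $\mathcal{B}$ and restricts to $B_{U'}\odot\zeta$.

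\medskip

{\em The open part} is $C\times_HS$, where $S$ is the subset on which $w=r$ is real and positive. Write $\zeta=\zeta_1+i\zeta_2$ on $S$. The equation $f'(z')=r\zeta_2\alpha$ says that $z'\in Z'_H$, and determines $\zeta_2$. So $S=Z'_H\times\Rbb_{>0}\times\Rbb$, with coordinates $(z',r,\zeta_1)$. By induction and the Thom isomorphism, the group $\KK_C(C\times_HS)=\KK_H(S)$ is generated by the classes
$$
B_{U'}\odot(\zeta_1+i(r-1)),\qquad U'\cap Z'_H=\{0\}.
$$
For such a $U'$, a point of $Z_C$ with $z'\in U'$ satisfies $z'=0$ and $\im(\zeta\bar w)=0$. Hence both $B_{U'}\odot(\zeta\pm iw)$ lie in $\mathcal{B}$. Consider the homotopy
$$
B_{U'}\odot\big(\zeta+i(|w|-t)w\big),\qquad t\in[-1,1].
$$
Its support in $Z_C$ is the compact set where $z'=0$, $\zeta=0$ and $(|w|-t)w=0$. At $t=-1$, its class is $B_{U'}\odot(\zeta+iw)$. At $t=1$, the support consists of the origin and a circle, and the class is the sum of their contributions. The origin contributes $B_{U'}\odot(\zeta-iw)$. The circle contributes the image of the class $B_{U'}\odot(\zeta_1+i\zeta_2+ir(r-1))$ on $S$. This is the generator above, since $\zeta_2$ vanishes on the support of $B_{U'}$ and can be deformed to $0$. So the image of this generator is a difference of two elements of $\mathcal{B}$.
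\end{proof}

\subsection{Compact groups}

We now prove Proposition \ref{prop:lift}. Let $C_0$ be a maximal torus of $K(s)$, and let $C$ be the closed abelian subgroup generated by $s$ and $C_0$. Its identity component is $C_0$. With an invariant scalar product, we identify $\kgot$ with $\kgot^*$ and write
$$
\kgot=\cgot\oplus\qgot,\qquad\qgot=\mgot\oplus\ngot,
$$
where $\cgot$ is the Lie algebra of $C$, and $\mgot$ is the part of $\qgot$ fixed by $C_0$. By maximality of $C_0$, the element $s$ has no non-zero fixed vector in $\mgot$. The space $\ngot$ is a sum of planes on which $C$ acts by rotations, so it has a $C$-invariant complex structure. Put $Q=\mgot_\Cbb\oplus\ngot$. Both $Q$ and $\overline Q$ are complex $C$-modules containing $\qgot$ as a real subspace.

Let $f_\qgot$ be the component of $f$ in $\qgot$, so that $Z=Z_C\cap\{f_\qgot=0\}$. Let $\sigma$ be a morphism on $W$ representing a class in $\KK_K(Z)$. The product $\sigma\odot f_\qgot^*\bott(\overline Q)$ has compact support in $Z_C$. By Lemma \ref{lem:generators}, its class comes from $\KK_{C\times S^1}(Z_C)$. Restricting to $Z$, we find that
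\begin{equation}\label{eq:liftC}
\wedge\overline Q\cdot\sigma\in\KK_C(Z)\quad\hbox{comes from}\quad\KK_{C\times S^1}(Z).
\end{equation}

The restriction of $\bott(Q)$ to $\qgot$ defines an invariant elliptic symbol on $K/C$. Multiplying by this symbol and taking the topological index along $K/C$ \cite{AS1,At68}, we obtain a map
$$
\Ind:\KK_C(Z)=\KK_K(K/C\times Z)\longrightarrow\KK_K(\T^*(K/C)\times Z)\longrightarrow\KK_K(Z).
$$
The same construction works for $C\times S^1\subset K\times S^1$, and it commutes with forgetting $S^1$. So, by (\ref{eq:liftC}), the class $\Ind(\wedge\overline Q\cdot\sigma)$ is graded. The topological index commutes with external products, so this class is $\kappa\,\sigma$, where $\kappa\in R(K)$ is the index of the elliptic symbol $\bott(Q)|_\qgot\otimes\wedge\overline Q$ on $K/C$. It remains to see that $\kappa(s)\neq0$.

The elements $g\in sC_0$ with no non-zero fixed vector in $\qgot$ are dense in $sC_0$. Indeed $g$ acts on $\mgot$ as $s$ does, and the weights of $C_0$ in $\ngot$ are non-trivial. Take such a $g$; its centralizer in $\kgot$ is $\cgot$. At a fixed point $kC$ of $g$ in $K/C$, the action on the tangent space is that of $h=k^{-1}gk\in C$ on $\qgot$. The centralizer of $h$ in $\kgot$ contains $\cgot$ and has the same dimension, so $h$ has no non-zero fixed vector in $\qgot$. Thus the fixed points are isolated, and the Lefschetz formula \cite{AS2} gives
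$$
\kappa(g)=\sum_{kC}\frac{\det_Q(1-h)\,\det_{\overline Q}(1-h)}{\det_\qgot(1-h)}=\sum_{kC}\det{}_\mgot(1-h).
$$
Here the determinants on $\qgot$ and $\mgot$ are real determinants. Each term is positive, since $h$ is an orthogonal transformation of $\mgot$ without the eigenvalue $1$. The term $k=1$ is $\det_\mgot(1-s)$. By continuity,
$$
\kappa(s)\geq\det{}_\mgot(1-s)>0 .
$$
This proves Proposition \ref{prop:lift}, and with it Theorem \ref{theo:main}.

\section{Examples}

\subsection{Spheres}\label{sec:spheres}

Let $K=SO(n)$ act on $V=\Rbb^n$, with $n\geq2$. The cone $Z$ consists of the points $z=(r+i\xi_r)\,x$, where $x$ is a real unit vector and $r,\xi_r$ are real. The scalar symbol $\sigma(z)=z\cdot z$ is equal to $(r+i\xi_r)^2$ on $Z$, so it is transversally elliptic. It is graded, with $S^1$ acting trivially on $E^+$ and by $q^2$ on $E^-$.

For the group $K$, it is homotopic to $z\cdot z-1$. The support of the latter in $Z$ is the unit sphere of $V$, near which it deforms to the Bott symbol $(r-1)+i\xi_r$ of the normal bundle. So $\sigma$ is the direct image of the symbol of the zero operator on the sphere. We find
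$$
\Theta(g,q)=\frac{1-q^2}{\det_V(1-qg)},
$$
the generating series of spherical harmonics. Its limit for $q\to1$ is the character of $L^2(S^{n-1})$.

\subsection{Proper moment maps}

Let $K$ be any compact Lie group, and let $U\subset W$ be an invariant complex subspace on which $f$ is proper. The pull-back $B_U$ of $\bott(W/U)$ is transversally elliptic and graded, and $\Theta(g,q)=\det_U(1-qg)^{-1}$. Its index is therefore the character of $\Sym(U)$. Near $s$, this character is the boundary value of $\det_U(1-\e^{-\epsilon}s\e^Y)^{-1}$, and Lemma \ref{lem:gauss} identifies this boundary value with $I_s^V(B_U)$.

\end{document}
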